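\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sS}{\mathbf S}
\newcommand{\sT}{\mathbf T}
\newcommand{\vp}{\mathbf p}
\newcommand{\HT}{\mathrm{H10}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title{Multiple Reachability Is Undecidable in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Multiple Reachability Problem asks whether some point of a semialgebraic source set has an orbit, under a given rational matrix, that meets a semialgebraic target in at least $m$ points. Karimov, Kelmendi, Ouaknine and Worrell proved it undecidable in dimension $10$ with $m=9$, and left dimension $2$ open. We show that it is undecidable in dimension $2$, already for a fixed shear, a fixed source and a fixed $m$. This dimension is optimal. We also show that it is undecidable with $m=3$, in dimension $5$. In the other direction, we give a decision procedure for all $2\times2$ matrices that are diagonalisable or singular. Hence an area-preserving linear map of the plane has a decidable multiple reachability problem exactly when it is diagonalisable. The remaining planar matrices are non-diagonalisable with an eigenvalue other than $0,\pm1$. We show that an algorithm for them would decide which words occur in the binary expansion of an algebraic number.
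\end{abstract}

\section{Introduction}
A \textbf{linear dynamical system} of dimension $d$ iterates one matrix $M\in\Q^{d\times d}$ on row vectors. With $\N=\{1,2,\ldots\}$, a point $\vp\in\R^d$ traces out the \textbf{orbit}
\[
 \mathcal O_M(\vp)=\{\vp M^n : n\in\N\}.
\]
Such systems model loops without branching. Whether some orbit starting in one semialgebraic set meets another is decidable for $d\le3$~\cite{AOW}. In general this question contains the Skolem and Positivity Problems.

Karimov, Kelmendi, Ouaknine and Worrell~\cite{KKOW} studied the version that counts visits. An instance of the \textbf{Multiple Reachability Problem} consists of $M$, semialgebraic sets $\sS,\sT\subseteq\R^d$, and a multiplicity $m\in\N$. It is positive if some $\vp\in\sS$ satisfies
\[
 |\mathcal O_M(\vp)\cap\sT|\ge m .
\]

\begin{example}
Let $M$ be the shear $(x,y)\mapsto(x+y,y)$, let $\sS=\{(0,y):y>0\}$, and let $\sT$ be the union of the curves $x=y^2$ and $x^2=y^2(2y^2+1)$. The orbit of $(0,y)$ meets the first curve at time $n$ if $n=y$, and the second if $n^2=2y^2+1$. So $m=2$ asks for a solution of a Pell equation, and the point $(0,2)$ is a witness.
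\end{example}

Write $\HT(k)$ for the problem of deciding whether an integer polynomial in $k$ variables has a zero in $\N^k$. In~\cite{KKOW}, $\HT(k)$ is reduced to multiple reachability with $d=k+1$, $m=k$ and a hyperplane target. The nine unknowns theorem~\cite{Jones} then gives undecidability for $d=10$, $m=9$.

Sun~\cite{Sun} has since shown that $\HT(8)$ is undecidable. Sun and Xie reached five integer unknowns (we take this statement from~\cite[Section~1]{SunQ}), and a product over sign choices then makes $\HT(5)$ undecidable. This yields $d=6$, $m=5$, the best bounds known to us. In the plane, \cite{KKOW} gives algorithms for rotations and for halfplane targets, and leaves the general case open.

\subsection{Contributions}
Our first result settles the planar problem.

\begin{theorem}\label{thm:plane}
The Multiple Reachability Problem is undecidable in dimension $d=2$. More precisely, let $M\in\Q^{2\times2}$ be non-diagonalisable with eigenvalue $1$ or $-1$. There is a half-line $\sS$ such that, for every $k\ge2$, $\HT(k)$ reduces to multiple reachability with matrix $M$, source $\sS$ and multiplicity $m=k+1$.
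\end{theorem}

The Sun--Xie theorem thus gives undecidability in the plane with $m=6$. Only this numerical value depends on their work: \cite{Sun} gives $m=9$ and \cite{Jones} gives $m=10$. Dimension $1$ is decidable (Lemma~\ref{lem:onebase}), so the dimension cannot be lowered.

The multiplicity can be lowered at the cost of three more dimensions, starting from Hilbert's tenth problem with no bound on the number of unknowns.

\begin{theorem}\label{thm:three}
The Multiple Reachability Problem is undecidable with multiplicity $m=3$ in dimension $d=5$, for a fixed matrix and a fixed source.
\end{theorem}

Both theorems use general semialgebraic targets, so they do not improve the bounds of~\cite{KKOW} for hyperplanes.

On the positive side, we extend the algorithm for rotations to all diagonalisable maps of the plane.

\begin{theorem}\label{thm:dec}
In dimension $d=2$ the Multiple Reachability Problem is decidable when $M$ is singular or diagonalisable over $\C$, with $\sS$, $\sT$ and $m$ arbitrary.
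\end{theorem}

\begin{corollary}
Fix $M\in\Q^{2\times2}$ with $\det M=\pm1$. Multiple reachability for $M$ is decidable if and only if $M$ is diagonalisable over $\C$.
\end{corollary}

One would like a dichotomy for all planar matrices. We do not obtain it, and the next statement shows what stands in the way of an algorithm for the last family.

\begin{proposition}\label{prop:jordan}
Let $M\in\Q^{2\times2}$ be non-diagonalisable with eigenvalue $\rho\notin\{0,\pm1\}$, and let $r=\max(|\rho|,1/|\rho|)$. Suppose that multiple reachability for $M$ is decidable with $m=2$. Then, given an algebraic $\xi>0$ and an interval $I\subseteq[0,1)$ with rational endpoints, one can decide whether the fractional part of $\xi r^k$ lies in $I$ for some $k\in\N$.
\end{proposition}

For $r=2$ this includes deciding whether a given word occurs in the binary expansion of $\xi$, for which we know of no algorithm. We also leave open the case $m=2$ in general, and the multiplicities $2\le m\le5$ in the plane.

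\subsection{Proof and Algorithm Overview}
A shear preserves one real number $v$, and each visit to the target can test whether one semialgebraic function of $v$ is close to an integer. For Theorem~\ref{thm:plane} we store all the unknowns of an equation as digits of $v$. A semialgebraic set cannot read digits. However, the fractional part of a suitable sum of rational powers of $v$ displays any prescribed polynomial in them. We use $k$ visits to check the format of $v$ and one to check the equation.

For Theorem~\ref{thm:three} we add an eigenvalue $2$, so that two visits supply two exponentials. The third visit then checks all the digits at once, through a binomial coefficient.

For Theorem~\ref{thm:dec}, two visits a bounded time apart can be merged into one. It therefore suffices to understand visits that are far apart in time. All but one of these take place near the boundary of the phase space, where a semialgebraic set looks like a union of sectors and thin cusps. A finite combinatorial criterion decides whether the cusps can all be hit. When it holds, Kronecker's theorem produces an orbit. When it fails, Baker's theorem forces two visits to be close in time.

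\subsection{Example}
Theorem~\ref{thm:plane} concerns programs of the following form.
\begin{algorithmic}
\State \textbf{assume} $x=0$ and $y>0$; \ $m\gets6$
\While{$m>0$}
 \State $x\gets x+y$
 \If{$(x,y)\in\sT$} $m\gets m-1$ \EndIf
\EndWhile
\end{algorithmic}
No algorithm can tell from $\sT$ whether the loop halts for some initial $y$. To see how a fractional part can multiply digits, let $v=N^2+X$ with integers $N,X$, where $3\mid N$ and $X$ is small. Then
\[
 \tfrac83v^{3/2}=\tfrac83N^3+4NX+X^2/N+O(X^3/N^3),
\]
and the first two terms are integers. For $v=300^2+7$ the fractional part is $0.16333\ldots\approx7^2/300$.

\subsection{Related Work}
Packing unknowns into digits, and testing digits with a central binomial coefficient, are techniques from the work of Matiyasevich, Robinson and Jones on equations with few unknowns~\cite{MR,Jones,Mat}. Lemmas~\ref{lem:digits} and~\ref{lem:coding} are variants of their constructions. Sun~\cite{Sun} extracts the binomial coefficient from the series $(1-4z)^{-1/2}$, as we do in Section~\ref{sec:three}.

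Brown and Konieczny~\cite{BK} use Taylor expansions to prove that Presburger arithmetic with a rounded Hardy field function, such as a fractional power, has an undecidable first-order theory. Our reduction has to work with one real variable and no nested rounding. Bell~\cite{Bell} proves that single reachability between varieties is undecidable for a fixed quadratic map in dimension $17$. Like him, we symmetrise the equation so that its largest unknown can serve as a scale.

Our algorithm combines Baker's and Kronecker's theorems, as is standard for linear dynamical systems~\cite{AOW} and for arithmetic with powers~\cite{KLNOW}. The strips in Section~\ref{sec:real} come from Bergman's description of varieties in logarithmic coordinates~\cite{Bergman}. The construction in Section~\ref{sec:spiral} is related to the nested-interval arguments of~\cite{KNO}. Lemma~\ref{lem:onebase} is not new: see~\cite{vdD,GM} for real bases and~\cite{KKOW} for rotations. We include a short proof.

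\section{Definitions and Basic Properties}
We write $\N_0=\N\cup\{0\}$, and $\|x\|$ for the distance from $x$ to $\Z$. The constants in $O(\cdot)$ and the thresholds implicit in the word ``large'' are computable from the input.

\textbf{Semialgebraic} means definable without parameters in the ordered field $\R$, and $\C$ is identified with $\R^2$. Quantifier elimination and cylindrical decomposition are effective~\cite{BPR}. A bounded semialgebraic function $f$ on an interval $(0,s_0)$ has a Puiseux expansion at $0$. Hence it has an algebraic limit $c$, we have $sf'(s)\to0$, and
\begin{equation}\label{eq:puiseux}
 |f(s)-c|\le s^{\varepsilon}
\end{equation}
for some rational $\varepsilon>0$ and all small $s$. We can compute $c$, $\varepsilon$ and the range of validity by enumeration and quantifier elimination.

Let $h$ be the absolute logarithmic Weil \textbf{height}~\cite[Chapter~1]{BG}. We use its standard bounds for sums, products and roots of polynomials. We have $h(\gamma^k)=|k|h(\gamma)$, and $h(\gamma)>0$ unless $\gamma$ is zero or a root of unity. Liouville's inequality says that $|\gamma|\ge e^{-Dh(\gamma)}$ for nonzero $\gamma$ of degree at most $D$. The multiplicative relations among given nonzero algebraic numbers can be computed~\cite{Masser}.

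\begin{theorem}[Baker's theorem, in the form of~\cite{Matveev}]\label{thm:baker}
Given nonzero algebraic $\gamma_1,\ldots,\gamma_r$ and $D\in\N$, one can compute $C$ with the following property. Let $\gamma\ne0$ be algebraic of degree at most $D$, let $K\ge2$, and let $k_i$ be integers with $|k_i|\le K$. Then $\Lambda=\gamma\gamma_1^{k_1}\cdots\gamma_r^{k_r}-1$ is zero or satisfies $|\Lambda|\ge K^{-C(1+h(\gamma))}$.
\end{theorem}

We need two more classical facts. If $1,\theta_1,\ldots,\theta_r$ are linearly independent over $\Q$, then the points $k(\theta_1,\ldots,\theta_r)$, $k\in\N$, are dense modulo $1$ (Kronecker~\cite{Cassels}). If $g_1,g_2$ are multiplicatively independent positive algebraic numbers, then $\log g_2/\log g_1$ is transcendental (Gelfond--Schneider~\cite{Baker}).

Finally, let $M\in\Q^{2\times2}$ be non-diagonalisable with eigenvalue $\rho\neq0$. In a suitable rational basis, $(x,y)M=\rho(x+y,y)$. For $y\ne0$ put $s=x/y$ and $v=|y|$. Then $M$ acts by
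\begin{equation}\label{eq:normal}
 (s,v)\mapsto(s+1,|\rho|v).
\end{equation}
With the source $\{(0,y):y>0\}$, the coordinate $s$ equals the time. In particular, all points of an orbit are distinct.

\section{Hilbert's Tenth Problem and Shears}
Both reductions use the following notation. Given integers $\delta\ge1$ and $\ell\ge0$, put
\[
 b=\delta+1,\quad e_0=0,\quad e_i=b^i\ \ (1\le i\le\ell),\quad E=e_\ell+1 .
\]
Note that $e_i-e_{i-1}\ge2$. For $\alpha\in\N_0^{\ell+1}$ write $|\alpha|=\sum\alpha_i$ and $\ang\alpha=\sum\alpha_ie_i$, and let $\mu_\alpha=|\alpha|!/\prod\alpha_i!$. If $|\alpha|\le\delta$, then $\mu_\alpha$ divides $\delta!$.

\begin{lemma}\label{lem:digits}
Let $N\in\N$, $a\in\N_0^{\ell+1}$, $X=\sum a_iN^{e_i}$ and $|\alpha|\le\delta$. Then
\[
 X^{|\alpha|}N^{-\ang\alpha}\in\mu_\alpha a^\alpha+\theta+N^b\Z
\]
for some $\theta$ with $0\le\theta\le(\sum a_i)^{|\alpha|}N^{-b}$.
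\end{lemma}
\begin{proof}
The left side is $\sum_{|\beta|=|\alpha|}\mu_\beta a^\beta N^{\ang\beta-\ang\alpha}$. The numbers $\ang\beta$ are multiples of $b$. They are distinct, because $\beta_1,\ldots,\beta_\ell$ are base-$b$ digits of $\ang\beta$ and determine $\beta_0$. Separate the terms with zero, negative and positive exponent.
\end{proof}

\subsection{Undecidability in the Plane}
Let $P(z,a_0,\ldots,a_\ell)$ be an instance of $\HT(k)$, so that $\ell=k-2$. Replace $P$ by its product over all permutations of the variables. If $P$ has a zero in $\N^k$, it now has one with $a_i\le z$ for all $i$. Let $\delta\ge1$ bound the total degree of $P$, and put $w=3bE$. For $0\le r\le\delta$ and $1\le e<w$ define
\[
 \varphi_{r,e}(v)=\binom{r-e/w}{r}^{-1}v^{\,r-e/w}.
\]
The binomial coefficient is a positive rational, so $\varphi_{r,e}$ is semialgebraic. Let $D\in\N$ be a common denominator of all the ratios $\binom{r-e/w}{i}/\binom{r-e/w}{r}$ with $i<r$.

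\begin{lemma}\label{lem:taylor}
Let $N$ be a positive multiple of $D$, and let $X$ be an integer with $0\le X=O(N^E)$. Then
\[
 \varphi_{r,e}(N^w+X)\equiv X^rN^{-e}+O(N^{-2bE})\pmod 1.
\]
\end{lemma}
\begin{proof}
By Taylor's theorem, $(N^w+X)^{r-e/w}$ equals
\[
 \sum_{i=0}^r\binom{r-e/w}{i}X^iN^{(r-i)w-e}+O(X^{r+1}N^{-w-e}).
\]
Divide by $\binom{r-e/w}{r}$. For $i<r$ the exponent of $N$ is positive, so the term becomes an integer by the choice of $D$. The term $i=r$ becomes $X^rN^{-e}$. The error is $O(N^{bE-w})$.
\end{proof}

Expand
\[
 \widetilde P(N,a)=\delta!\,D^\delta P(N/D,a)=\sum_{j,\alpha}q_{j,\alpha}N^ja^\alpha .
\]
Each $q_{j,\alpha}$ is a multiple of $\delta!$, and $j+|\alpha|\le\delta$ in each term. Hence $1\le b+\ang\alpha-j\le bE<w$, and
\[
 F=\sum_{j,\alpha}\frac{q_{j,\alpha}}{\mu_\alpha}\,\varphi_{|\alpha|,\;b+\ang\alpha-j}
\]
is an integer combination of the functions above. With $Y=v^{1/w}$, define $k+1$ closed intervals:
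\begin{align*}
 J_0(v)&=\{v\},\\
 J_1(v)&=Y/D-(wD)^{-1}Y^{e_\ell+1-w}\,[\tfrac12,2Y],\\
 J_{i+1}(v)&=\varphi_{1,e_i}(v)-Y^{e_{i-1}-e_i}\,[\tfrac12,2Y]\quad(1\le i\le\ell),\\
 J_k(v)&=F(v)+Y^{-b}\,[-\tfrac12,\tfrac12].
\end{align*}
Call $v$ \textbf{good} if each of them contains an integer.

\begin{lemma}\label{lem:good}
(a) If some large $v$ is good, then $P$ has a zero in $\N^k$.

(b) Let $(z,a)\in\N^k$ be a zero of $P$ with $z$ large and all $a_i\le z$. Put $N=Dz$. Then $v=N^w+\sum a_iN^{e_i}$ is good.
\end{lemma}
\begin{proof}
Suppose first that $v=N^w+X$, with $N$ large and $N,X$ as in Lemma~\ref{lem:taylor}. Put $X_\ell=X$, and for $1\le i\le\ell$ let $X_{i-1}$ be the remainder of $X$ modulo $N^{e_i}$. Then $Y/N=1+O(1/N)$ and
\begin{align}
 Y-N&=w^{-1}X_\ell N^{1-w}\,(1+O(1/N)),\label{eq:root}\\
 \varphi_{1,e_i}(v)&\equiv X_{i-1}N^{-e_i}+O(N^{-2bE})\pmod1.\label{eq:rem}
\end{align}
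Suppose moreover that $X=\sum a_iN^{e_i}$ with integers $0\le a_i\le3N$. By Lemma~\ref{lem:digits} and $j+|\alpha|\le b-1$,
\[
 X^{|\alpha|}N^{j-b-\ang\alpha}\equiv\mu_\alpha a^\alpha N^{j-b}+O(N^{-b-1})\pmod 1.
\]
As $2bE\ge b+1$, Lemma~\ref{lem:taylor} gives
\[
 F(v)\equiv\widetilde P(N,a)N^{-b}+O(N^{-b-1})\pmod1 .
\]
Here $\widetilde P(N,a)$ is an integer of size $O(N^{b-1})$. Therefore
\begin{equation}\label{eq:last}
 J_k(v)\cap\Z\ne\emptyset\iff P(N/D,a)=0.
\end{equation}

(b) We have $N^{e_i}\le X_i\le\frac32N^{e_i+1}$ for all $i$. So $z\in J_1(v)$ by~\eqref{eq:root}. Each $J_{i+1}(v)$ contains an integer by~\eqref{eq:rem}, since $2bE>e_i$. So does $J_k(v)$, by~\eqref{eq:last}.

(a) The interval $J_0$ makes $v$ an integer. Let $z$ be an integer in $J_1(v)$, and put $N=Dz$. Then $0<Y-N=O(Y^{E+1-w})$. So $N$ is large, and $X=v-N^w$ is a positive integer of size $O(N^E)$. We claim that
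\[
 \tfrac13N^{e_i}\le X_i\le3N^{e_i+1}\qquad(0\le i\le\ell).
\]
For $i=\ell$ this follows from~\eqref{eq:root} and $z\in J_1(v)$. For the other indices, \eqref{eq:rem} and the integer in $J_{i+1}(v)$ give
\[
 X_{i-1}N^{-e_i}\equiv\theta+O(N^{-2bE})\pmod1
\]
with $\theta\in Y^{e_{i-1}-e_i}[\frac12,2Y]$. Both sides lie in $[0,1)$, so they are equal, and the claim follows.

Put $a_0=X_0$ and $a_i=(X_i-X_{i-1})/N^{e_i}$. These are integers with $X=\sum a_iN^{e_i}$. The claim and $e_i-e_{i-1}\ge2$ give $1\le a_i\le3N$. By~\eqref{eq:last}, $P(z,a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Compute $v_0$ such that Lemma~\ref{lem:good}(a) holds for $v\ge v_0$, and such that each $J_j(v)$ then has length less than $1$ and lies in $(-v^b/2,v^b/2)$. Compute $z_0$ such that part (b) holds for $z\ge z_0$ and $(Dz_0)^w\ge v_0$. Search for zeros of $P$ with all coordinates less than $z_0$. If there is one, output the target $\R^2$.

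Otherwise use the coordinates~\eqref{eq:normal}, the source $\{(0,y):y>0\}$, and the target
\[
 \sT=\Big\{v\ge v_0,\ \ s\in\bigcup_{j=0}^k\big(J_j(v)+jv^b\big)\Big\}.
\]
Since $|\rho|=1$, along an orbit $v$ is constant and $s$ runs through $\N$. The $k+1$ shifted intervals are disjoint, consist of positive numbers, and contain at most one integer each. So there are $k+1$ visits exactly when each contains an integer. The first interval then forces $v\in\Z$, which makes the shifts integers. Thus there are $k+1$ visits exactly when $v\ge v_0$ is good, and Lemma~\ref{lem:good} finishes the proof.
\end{proof}

\subsection{Three Visits}\label{sec:three}
Now let $P=\sum p_\alpha a^\alpha$ be an integer polynomial in $a_0,\ldots,a_\ell$ of degree at most $\delta$, with $\ell$ arbitrary. It is undecidable whether $P$ has a zero in $\N_0^{\ell+1}$~\cite{Mat}.

\begin{lemma}\label{lem:coding}
One can compute $R\in\Z[c,X]$ and $\mu\in\N$ with the following properties, for large $c$ and $0\le X\le c^{bE}$.
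\begin{enumerate}
\item[(i)] As a polynomial in $X$, $R$ has degree $b$ and leading coefficient $1-Q$, where $Q$ is a fixed positive power of $c$.
\item[(ii)] For real $c$ and $X$ we have $R\ge\max(c^{\mu+1},X)$.
\item[(iii)] Let $c$ be a power of two and $X$ an integer. Then $c^\mu\mid\binom{2R}{R}$ if and only if $X=\sum a_ic^{be_i}$ for an integer zero $a$ of $P$ with $0\le a_i<c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $N=c^b$, $f=\delta e_\ell+1$, $g=bE+f+2$, $B=N^g$ and $Q=B^3$. Define
\begin{align*}
 H&=N^{g-1}+N^{f-1}+\textstyle\sum_\alpha(\delta!\,p_\alpha/\mu_\alpha)X^{|\alpha|}N^{f-\ang\alpha},\\
 A&=X^b+BX+B^2H,\\
 K&=(B-1)+B(c-1)\textstyle\sum_iN^{e_i}\\
  &\qquad+B^2\big(B-1-(N-1)N^f\big),\\
 R&=(Q-1-A)\,Q+\big(Q-1-(K-A)\big).
\end{align*}
Since $A$ is monic of degree $b$ in $X$, (i) holds. In the stated range, $X^b$, $X$ and $H$ lie in $[0,2N^{g-1})$. So $0\le A\le Q/2\le K<Q$ and $R\ge Q^2/3$. Put $\nu=2bg-b+\ell+1$ and $\mu=6bg-\nu>0$. Then $c^\mu=Q^2/c^\nu$ with $\nu\ge2$, and (ii) follows.

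Let $c=2^\gamma$, and let $\sigma$ count binary ones. Then $\sigma(K)=\gamma\nu$ and
\[
 \sigma(R)=6bg\gamma-\sigma(A)-\sigma(K-A).
\]
We have $\sigma(A)+\sigma(K-A)\ge\sigma(K)$, with equality exactly when every binary one of $A$ is a one of $K$. The exponent of $2$ in $\binom{2R}{R}$ is $\sigma(R)$. So $c^\mu\mid\binom{2R}R$ exactly when the ones of $A$ are among those of $K$.

Read this condition in the three base-$B$ blocks. The first block imposes nothing. The second says that $X=\sum a_iN^{e_i}$ with $0\le a_i<c$. The third says that $N$ divides $\lfloor H/N^f\rfloor$. Given the second, Lemma~\ref{lem:digits} yields
\[
 H/N^f\in\delta!P(a)+N^{-1}+O(c^\delta N^{-b})+N\Z .
\]
The error is $O(1/(cN))$, so $\lfloor H/N^f\rfloor\equiv\delta!P(a)\pmod N$. Since $|\delta!P(a)|<N$, the third condition says that $P(a)=0$.
\end{proof}

We fix two constants. Suppose that $t\ge2$ is an integer, that $c,n\in\frac1t\Z$ satisfy $1<c,n\le t$, and that $X\in[0,t]$ satisfies $R(c,X)=n$. Then $X$ has degree at most $b$ and height $O(\log t)$. By Liouville's inequality there is $C\in\N$, computable from $R$, such that for every rational $q$ with denominator at most $\Delta$,
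\begin{equation}\label{eq:liou}
 X+q\in\Z\quad\text{or}\quad\|X+q\|\ge(t\Delta)^{-C}.
\end{equation}
Put $\kappa=3C+5$. Then choose $c_0$ large in terms of all the preceding data.

Let $\Phi(t,U,t',W,y)$ be the semialgebraic condition that $W^4\le y<2W^4$ and that there are reals $n,c,X$ with
\begin{gather*}
 t'=tn,\qquad t=\kappa n+c,\qquad c\ge c_0,\\
 0\le X\le c^{bE},\qquad R(c,X)=n,\\
 y=W^4+X+\frac{U}{c^{\mu+1}}+\frac{W^3}{c^\mu\sqrt{1-4U^{-3}}}+\frac{W-1}{U-1}.
\end{gather*}

\begin{lemma}\label{lem:three}
$P$ has a zero in $\N_0^{\ell+1}$ if and only if there are $t,t'\in\N$ and $y\in\R$ with $\Phi(t,2^t,t',2^{t'},y)$ and $\|y\|\le4^{-t}$.
\end{lemma}
\begin{proof}
Write $U=2^t$ and $W=2^{t'}$. For any $n,c,X$ as in $\Phi$, Lemma~\ref{lem:coding}(ii) gives $n\ge\max(c^{\mu+1},X)$. So $n$ is large and $\kappa n\le t\le(\kappa+1)n$. Write $t'=tj-s$ with integers $j$ and $0\le s<t$, so that $j\le n+1$. From $(1-4z)^{-1/2}=\sum_i\binom{2i}{i}z^i$ we get
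\begin{equation}\label{eq:series}
 \frac{W^3}{\sqrt{1-4U^{-3}}}=I+\binom{2j}{j}8^{-s}+\tau .
\end{equation}
Here $I=\sum_{i<j}\binom{2i}i8^{t(j-i)-s}$ is an integer, divisible by $U$ if $s=0$. The tail satisfies $0<\tau\le2\cdot4^{j+1}U^{-3}\le U^{-2}$.

($\Rightarrow$) Take a large power of two $c$, and let $X$ encode the zero as in Lemma~\ref{lem:coding}(iii). Define $n,t,t',y$ by the equations in $\Phi$. Then $W^4\le y<2W^4$, $s=0$ and $j=n$. The number $c^{\mu+1}\le n$ is a power of two, so it divides $U$. Also $c^\mu\mid\binom{2n}n$ and $U-1\mid W-1$. Hence $y\equiv\tau c^{-\mu}\pmod1$.

($\Leftarrow$) Both $tn=t'$ and $tc=t^2-\kappa t'$ are integers, so~\eqref{eq:liou} applies. The rational $q_0=Uc^{-\mu-1}+Ic^{-\mu}$ has denominator dividing $(tc)^{\mu+1}\le t^{2\mu+2}$. Put $\eta=0$ if $s=0$, and otherwise
\[
 \eta=\frac{2^{t-s}-1}{U-1}=2^{-s}-\frac{1-2^{-s}}{U-1}.
\]
Then $(W-1)/(U-1)\equiv\eta\pmod1$, and~\eqref{eq:series} gives
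\begin{equation}\label{eq:close}
 \Big\|X+q_0+c^{-\mu}\binom{2j}j8^{-s}+\eta\Big\|\le2U^{-2}.
\end{equation}
We first show that $s=0$.

Suppose that $s>n$. The last two terms in~\eqref{eq:close} have a sum in $[1/U,\,5\cdot2^{-n}]$. By~\eqref{eq:liou}, $X+q_0$ is an integer or is at distance at least $t^{-C(2\mu+3)}>6\cdot2^{-n}$ from $\Z$. Both cases contradict~\eqref{eq:close}.

Suppose that $1\le s\le n$. The rational $q_1=q_0+c^{-\mu}\binom{2j}j8^{-s}+2^{-s}$ has denominator at most $t^{2\mu+2}8^n$. So $X+q_1$ is an integer or is at distance at least $(t^{2\mu+3}8^n)^{-C}>3/U$ from $\Z$, by the choice of $\kappa$. The remaining term $\eta-2^{-s}$ has absolute value in $[1/(2U),2/U]$. Again both cases contradict~\eqref{eq:close}.

Thus $s=0$, and $n=j$ and $c$ are integers. Put $L=I+\binom{2n}n$. By~\eqref{eq:liou} and~\eqref{eq:close},
\[
 X+(U+cL)/c^{\mu+1}\in\Z .
\]
So $X$ is rational with denominator dividing $c^{\mu+1}$. As $R(c,X)=n$, this denominator also divides $Q-1$, which is coprime to $c$. Hence $X\in\Z$ and $c^{\mu+1}\mid U+cL$. In particular $c\mid U$, so $c$ is a power of two and $c^{\mu+1}\mid U$. It follows that $c^\mu\mid L$, and therefore $c^\mu\mid\binom{2n}n$. By Lemma~\ref{lem:coding}(iii), $P$ has a zero.
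\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take the map
\[
 (x,y,W,t,U)\mapsto(x+y,y,2W,t,U)
\]
and the source $x=0$, $y>0$, $W=1$, $U>2$. At time $n$ we have $x/y=n$ and $W=2^n$. Let the target be the union of the three sets defined by
\begin{gather*}
 (x/y,W)=(t,U),\qquad\Phi(t,U,x/y,W,y),\\
 |x/y-y|\le U^{-2}.
\end{gather*}
An orbit visits each set at most once. For the second set this holds because $W^4\le y<2W^4$. So three visits imply $t\in\N$, $U=2^t$, $\Phi(t,2^t,t',2^{t'},y)$ for some $t'\in\N$, and $\|y\|\le4^{-t}$. Conversely, such data give visits at three distinct times: $t$, $t'$ and the integer nearest to $y$. Apply Lemma~\ref{lem:three}.
\end{proof}

\section{Algorithms for Diagonalisable Maps}
This section proves Theorem~\ref{thm:dec}. We first treat systems governed by the powers of one number. The other systems are reduced to a problem about chains, which we solve separately for real and non-real eigenvalues.

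\subsection{Powers of One Number}
\begin{lemma}\label{lem:onebase}
Let $\xi\ne0$ be an algebraic number that is real or has modulus $1$. Given a semialgebraic $A\subseteq\C^m$, one can decide whether $(\xi^{n_1},\ldots,\xi^{n_m})\in A$ for some $n\in\N^m$.
\end{lemma}
\begin{proof}
Roots of unity are trivial, so exclude them. If $\xi$ is real, splitting by parities lets us assume $\xi>0$. Each polynomial defining $A$ becomes a sum $\sum_ic_i\xi^{\lambda_i(n)}$, with nonzero algebraic $c_i$ and integer linear forms $\lambda_i$.

For $\xi>0$, the sign of such a sum is effectively definable in Presburger arithmetic, by induction on the number of terms. Indeed, there is a computable $B$ such that one term dominates whenever all the $\lambda_i(n)$ differ pairwise by more than $B$. The order of the $\lambda_i(n)$ then determines the sign. On each of the remaining sets $\lambda_i(n)-\lambda_j(n)=u$, $|u|\le B$, two terms merge. This settles the real case.

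If $|\xi|=1$, choose an absolute value of the ambient number field for which $\xi$ has value greater than $1$. One exists because $h(\xi)>0$. The same induction shows that the vanishing of a sum is Presburger-definable. We may assume that $A$ is given by one equation and some strict inequalities. The solutions of the equation form a computable finite union of sets $\{n^0+\sum_jk_jn^j:k_j\in\N_0\}$~\cite{GS}. The powers of $\xi$ are dense in the unit circle. So the inequalities have a solution in such a set exactly when they have one with the $\xi^{k_j}$ replaced by arbitrary points of the circle. This is a first-order question over $\R$.
\end{proof}

Suppose that, on each residue class of $n$ modulo some fixed integer, $\vp M^n$ is a semialgebraic function of $\vp$ and $\xi^n$. We can then eliminate $\vp$ from the statement that $\vp\in\sS$ and that $\vp M^{n_1},\ldots,\vp M^{n_m}$ are distinct points of $\sT$. Lemma~\ref{lem:onebase} then decides multiple reachability. This covers dimension $1$.

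\subsection{Reduction to Chains}
Let $G$ be one of the groups $\R_{>0}^2$ and $\C^\times$, and let $g\in G$ be algebraic. A \textbf{chain} for semialgebraic sets $T_0,\ldots,T_m\subseteq G$ consists of $z\in G$ and integers $n_0<\cdots<n_m$ with $zg^{n_i}\in T_i$ for all $i$. Its \textbf{gaps} are the numbers $n_{i+1}-n_i$. A \textbf{gap test} for $g$ is an algorithm that, given $T_0,\ldots,T_m$ with $m\ge1$, either correctly reports that a chain exists or returns $B$ such that every chain has a gap at most $B$.

\begin{lemma}\label{lem:chain}
If $g$ has a gap test, then the existence of a chain is decidable.
\end{lemma}
\begin{proof}
Use induction on $m$. The case $m=0$ is an emptiness test. A chain with $n_{i+1}-n_i=u$ exists exactly when there is a chain for the shorter list
\[
 T_0,\ldots,T_{i-1},\ T_i\cap T_{i+1}g^{-u},\ T_{i+2}g^{-u},\ldots,T_mg^{-u}.
\]
If the test returns $B$, try all $i$ and all $1\le u\le B$.
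\end{proof}

\subsection{Real Eigenvalues}\label{sec:real}
\begin{lemma}\label{lem:real}
Let $G=\R_{>0}^2$ and $g=(g_1,g_2)$, with $g_1,g_2$ multiplicatively independent. Then $g$ has a gap test.
\end{lemma}
\begin{proof}
For $\chi=(a,b)\in\Z^2\setminus\{0\}$ write $z^\chi=z_1^az_2^b$. Define coordinates $(u,\tau)$ by $\log z=(0,u)+\tau\log g$. Multiplication by $g$ fixes $u$ and adds $1$ to $\tau$. Moreover
\[
 \log z^\chi=(\tau-\gamma_\chi u)\log g^\chi,\qquad\gamma_\chi=-b/\log g^\chi .
\]

\emph{Strips and sectors.} The boundaries of the $T_i$ lie in the zero set of a nonzero polynomial. At any zero, two of its monomials have a bounded ratio. So we can compute $C\in\N$ and pairwise non-parallel primitive vectors $\chi_1,\ldots,\chi_r$ such that the boundaries lie in the \textbf{strips}
\[
 \Sigma_l=\{z:1/C\le z^{\chi_l}\le C\}.
\]
Write $\gamma_l=\gamma_{\chi_l}$. On $\Sigma_l$ we have $|\tau-\gamma_lu|\le L$, for a computable $L$. Outside the strips, the signs of the numbers $\tau-\gamma_lu$ define finitely many semialgebraic \textbf{sectors}. Each is convex in logarithmic coordinates, so it is contained in $T_i$ or disjoint from it.

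Put $\theta=\log g_2/\log g_1$. At most one $\gamma_l$ is zero. The others have the form $-1/((\theta+a/b)\log g_1)$ with distinct rationals $a/b$. Since $\theta$ is transcendental, they are linearly independent over $\Q$. Hence, for each $l$,
\begin{equation}\label{eq:indep}
 \text{the $\gamma_j-\gamma_l$, $j\ne l$, are linearly independent over $\Q$.}
\end{equation}
Number the strips so that $\gamma_1<\cdots<\gamma_r$. For large $u$, a line of constant $u$ passes through
\begin{equation}\label{eq:order}
 \Omega_0,\ \Sigma_1,\ \Omega_1,\ \ldots,\ \Sigma_r,\ \Omega_r
\end{equation}
in this order, where the $\Omega_l$ are sectors. The length of its intersection with each of these sectors is infinite or tends to infinity with $u$.

\emph{Inside a strip.} Complete $\chi_l$ to a basis $\chi_l,\chi'$ of $\Z^2$, and put $t=z^{\chi_l}$ and $s=z^{\chi'}$. Choosing the sign of $\chi'$ suitably, we have $\log s=-\kappa u+O(1)$ on $\Sigma_l$, with $\kappa>0$. For small $s$, the set $T_i\cap\Sigma_l$ is a finite union of graphs $t=f(s)$ and of bands between two graphs. Along a graph, $sf'(s)/f(s)\to0$. So for large $u$ the graph is a continuous curve
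\begin{equation}\label{eq:curve}
 \tau=\gamma_lu+\mathrm{const}+o(1).
\end{equation}
One of three cases holds, and we can compute which.
\begin{itemize}
\item \textbf{Empty}: $T_i\cap\Sigma_l$ has no points with $u$ large.
\item \textbf{Thick}: the two edges of some band have different limits. Then $T_i$ contains all points with $u$ large and $\tau-\gamma_lu$ in some open interval.
\item \textbf{Thin}: neither of the above. By~\eqref{eq:puiseux}, the points of $T_i\cap\Sigma_l$ with $u$ large satisfy $z^{\chi_l}=c\,(1+O(e^{-\varepsilon u}))$. Here $\varepsilon>0$ is computable and $c$ belongs to a computable finite set of positive algebraic numbers.
\end{itemize}
In the last two cases $T_i$ contains a curve~\eqref{eq:curve}. Fix $u_0$ such that these descriptions hold for $u>u_0$.

A \textbf{type} assigns to each $i$ a member of the list~\eqref{eq:order}, in weakly increasing order and using no strip twice. We require that a sector assigned to $i$ lies in $T_i$, and that a strip assigned to $i$ is thick or thin for $T_i$. Every chain with $u>u_0$ and all gaps greater than $2L$ has a type.

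\emph{A type with at most two thin strips yields a chain.} The sectors contain as many orbit points as we need once $u$ is large, so only the strips matter. If the type uses at most one strip, the claim is clear. Otherwise choose two of its strips $\Sigma_l,\Sigma_{l'}$, with $l<l'$, that include the thin ones. In each, take a curve~\eqref{eq:curve} inside the corresponding $T_i$. By the intermediate value theorem, for every large $k\in\N$ the values of $\tau$ on the two curves differ by exactly $k$ at some
\[
 u_k=k/(\gamma_{l'}-\gamma_l)+\mathrm{const}+o(1).
\]
The two points lie on one orbit. This orbit also meets the required interval in a further, thick, strip $\Sigma_j$ provided that
\[
 k\,(\gamma_j-\gamma_l)/(\gamma_{l'}-\gamma_l)+o(1)
\]
lies in a fixed open interval modulo $1$. By~\eqref{eq:indep} and Kronecker's theorem, this holds for all such $j$ at once for infinitely many $k$.

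\emph{Three thin strips bound a gap.} Let a chain have points $z$, $zg^p$, $zg^q$ in thin strips with vectors $\chi,\chi',\chi''$, where $0<p<q=O(u)$. Choose nonzero integers with $k\chi+k'\chi'+k''\chi''=0$. Raise the three estimates to these powers and multiply them. This eliminates $z$ and gives
\[
 g^{\,pk'\chi'+qk''\chi''}=c\,(1+O(e^{-\varepsilon u})),
\]
with $c$ in a computable finite set of algebraic numbers. If the left side differs from $c$, Theorem~\ref{thm:baker} gives $u=O(\log u)$, which bounds $u$ and hence $q$. If it equals $c$, the exponent vector is unique and computable, since $g_1,g_2$ are independent. It determines $q$, since $\chi',\chi''$ are not parallel.

\emph{The other values of $u$.} The range $u<-u_0$ is treated in the same way, with the strips in reverse order and $u_0$ enlarged if necessary. For $|u|\le u_0$ there is a computable $L'$ such that $\tau<-L'$ implies $z\in\Omega_0$ and $\tau>L'$ implies $z\in\Omega_r$. So a chain with $|u|\le u_0$ and all gaps greater than $2L'$ provides an index $i$ with
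\[
 T_i\neq\emptyset,\quad\Omega_0\subseteq T_j\ \ (j<i),\quad\Omega_r\subseteq T_j\ \ (j>i).
\]
Conversely, such an index yields a chain, since every orbit lies in $\Omega_0$ in the far past and in $\Omega_r$ in the far future.

The test reports a chain if there is such an index, or a type with at most two thin strips for either sign of $u$. Otherwise it returns the largest of the bounds above.
\end{proof}

\subsection{Spirals}\label{sec:spiral}
Let $G=\C^\times$ and $g=\lambda$, where $|\lambda|\ne1$ and $\omega=\lambda/|\lambda|$ is not a root of unity. Then $\lambda$ and $\bar\lambda$ are multiplicatively independent. Applying $z\mapsto1/z$ if necessary, assume $|\lambda|>1$. Call $z/|z|$ the \textbf{direction} of $z$ and $r(z)=\big|\log|z|\big|$ its \textbf{depth}.

\begin{lemma}\label{lem:intersect}
Let $F,F'\in\overline\Q[z,w]$ be nonzero and let $k\in\Z$ with $|k|$ large. Suppose that $y\in\C^\times$ satisfies $F(y,\bar y)=F'(\lambda^ky,\bar\lambda^k\bar y)=0$. Then the direction of $y$ is algebraic, of bounded degree and of height $O(|k|)$.
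\end{lemma}
\begin{proof}
Passing to factors, assume that $F,F'$ are irreducible. Neither is a monomial, as $y\ne0$. Suppose that $F(z,w)$ and $F'(\lambda^kz,\bar\lambda^kw)$ are proportional. Comparing two coefficients shows that $(\lambda^a\bar\lambda^b)^k$ is a fixed number, for some fixed $(a,b)\neq0$. The base has positive height, so $|k|$ is bounded.

For large $|k|$ the two polynomials are therefore coprime. Their resultant in $w$ (or one of them, if it does not involve $w$) is a nonzero polynomial vanishing at $y$. It has bounded degree, and its coefficients lie in a fixed number field and have height $O(|k|)$. So $y$ and $\bar y$ have bounded degree and height $O(|k|)$, and the same holds for $y/|y|$.
\end{proof}

\begin{lemma}\label{lem:spiral}
The element $\lambda$ has a gap test.
\end{lemma}
\begin{proof}
\emph{Pieces.} Take a cylindrical decomposition in polar coordinates, with $|z|$ as the first coordinate. It splits each $T_i$ into points, arcs and open sets. We may treat each choice of pieces separately, so assume that each $T_i$ is one piece. After refinement, the direction along an arc is either constant (a \textbf{radial} arc) or strictly monotone (an \textbf{oblique} arc).

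For a computable $R>1$ we may also assume that each piece either lies in the annulus $1/R\le|z|\le R$ or is \textbf{outer}. An outer piece at $\infty$ is a graph $\arg z=f(|z|)$, or an open band between two such graphs, over the whole range $|z|>R$. Outer pieces at $0$ are defined likewise over $|z|<1/R$. A band is \textbf{thick} if its two edges have different limits. All other outer pieces are \textbf{thin}. By~\eqref{eq:puiseux}, a thin piece has an algebraic limit direction $c$, and its points satisfy
\begin{equation}\label{eq:thin}
 z/|z|=c+O(e^{-\varepsilon r(z)}).
\end{equation}
Give \textbf{weight} $0$ to open pieces, $1$ to oblique arcs, and $2$ to radial arcs and points. An ordering $i_0,\ldots,i_m$ of the indices is \textbf{admissible} if the following hold for each $l\ge1$.
\begin{enumerate}
\item[(a)] Either $i_l$ exceeds all of $i_0,\ldots,i_{l-1}$ and $T_{i_l}$ is outer at $\infty$, or $i_l$ is less than all of them and $T_{i_l}$ is outer at $0$.
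\item[(b)] If $T_{i_l}$ is thin, then $T_{i_0},\ldots,T_{i_{l-1}}$ have total weight at most $1$.
\end{enumerate}
The test reports a chain if an admissible ordering exists. Otherwise it returns a large $B$. We justify both answers.

\emph{An admissible ordering yields a chain.} Put $n_{i_0}=0$ and choose the other times in the given order. We maintain a nonempty set $A$ of points $z$ that satisfy all the conditions imposed so far. It is open while the total weight is $0$, and an oblique arc while the total weight is $1$. Initially $A=T_{i_0}$. Let $T$ be the next piece, say at $\infty$. The case of $0$ is symmetric, with negative times. By (a), any sufficiently large time $n$ respects the order of the chain.

If $T$ is thick, take any $z\in A$. The powers of $\omega$ are dense in the circle, so $z\lambda^n\in T$ for arbitrarily large $n$. Replace $A$ by a small neighbourhood of $z$ in $A$.

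If $T$ is thin, then by (b) $A$ contains a short compact oblique arc $\Gamma$. The piece $T$ contains a continuous graph $\arg z=f(|z|)$ with limit direction $c$. Choose a large $n$ such that $c\,\omega^{-n}$ lies in the middle third of the directions of $\Gamma$. Then $\arg(z\lambda^n)-f(|z\lambda^n|)$, with a suitable branch, changes sign along $\Gamma$. So $z\lambda^n\in T$ for some interior point $z$ of $\Gamma$. Replace $A$ by a small neighbourhood of $z$ in $A\cap T\lambda^{-n}$. If $T$ is open, this set is of the same kind as $A$. If $A$ was open and $T$ is an oblique arc, it is an oblique arc. In all other cases the total weight is now at least $2$, and we need only that the set is nonempty.

\emph{Large gaps yield an admissible ordering.} Take a chain with all gaps greater than $B$. List its points as $y_0,\ldots,y_m$ by increasing depth. Let $r_0\le\cdots\le r_m$ be their depths and $\nu_0,\ldots,\nu_m$ their times. For $j<l$,
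\begin{equation}\label{eq:depth}
 B<|\nu_l-\nu_j|\le2r_l/\log|\lambda| .
\end{equation}
For large $B$, all points except possibly $y_0$ therefore lie in outer pieces. Since modulus increases with time, (a) holds.

Suppose that (b) fails. Then $y_l$ lies in a thin piece with limit direction $c$, and the earlier pieces have total weight at least $2$. For any $j<l$, put $k=\nu_l-\nu_j$. By~\eqref{eq:thin} and~\eqref{eq:depth}, there is a computable $\varepsilon'>0$ with
\begin{equation}\label{eq:angle}
 \omega^k\,y_j/|y_j|=c+O(e^{-\varepsilon'|k|}).
\end{equation}
We claim that, for some $j<l$, the direction of $y_j$ is algebraic of bounded degree and of height $O(\log|k|)$.

If some earlier piece has weight $2$, its direction is a fixed algebraic number and the claim is clear. Otherwise there are $j'<j<l$ with $y_{j'}$ and $y_j$ on oblique arcs. As $j\ge1$, the arc containing $y_j$ is outer, hence thin, with some limit direction $c'$. Applying~\eqref{eq:thin} to $y_j$ and $y_l$ gives
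\[
 \omega^kc'=c+O(e^{-\varepsilon r_j}).
\]
Equality $\omega^kc'=c$ is impossible for large $|k|$, since $h(\omega)>0$. So Theorem~\ref{thm:baker} gives $r_j=O(\log|k|)$. By~\eqref{eq:depth},
\[
 B<|\nu_j-\nu_{j'}|=O(\log|k|).
\]
Both arcs lie on algebraic curves, and Lemma~\ref{lem:intersect} proves the claim.

Now use~\eqref{eq:angle} for this $j$. If its left side equals $c$, then $|k|h(\omega)=O(\log|k|)$. If not, Theorem~\ref{thm:baker} gives $\varepsilon'|k|=O(\log^2|k|)$. In both cases $|k|$ is at most a computable constant that does not depend on $B$. This contradicts~\eqref{eq:depth} when $B$ is large.
\end{proof}

\subsection{Algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:dec}]
The orbit of the origin is a single point, so we treat it separately. The following cases are decided by Lemma~\ref{lem:onebase} and the remark after it.
\begin{itemize}
\item $M$ is singular. Then $M^n=(\operatorname{tr}M)^{n-1}M$, and the case of trace $0$ is trivial.
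\item The eigenvalues are non-real of modulus $1$.
\item The eigenvalues $\lambda,\bar\lambda$ are non-real and $\lambda/\bar\lambda$ is a root of unity. Then a power of $M$ is scalar.
\item The eigenvalues $\lambda_1,\lambda_2$ are real and $|\lambda_1|,|\lambda_2|$ are multiplicatively dependent. Then $\lambda_1^2$ and $\lambda_2^2$ are integer powers of one positive algebraic number.
\item The source lies on a real eigenline.
\end{itemize}
Two cases remain. In both, distinct times give distinct points.

If the eigenvalues are non-real, a linear change of coordinates with algebraic entries turns $M$ into multiplication by $\lambda$ on $\C$. We ask for a chain for $T_0=\sS\setminus\{0\}$ and $T_1=\cdots=T_m=\sT\setminus\{0\}$. Lemmas~\ref{lem:chain} and~\ref{lem:spiral} decide this.

If the eigenvalues are real, pass to an eigenbasis. The axes have been dealt with, so split the rest of $\sS$ into quadrants. On each quadrant, identified with $\R_{>0}^2$, $M^2$ acts as $g=(\lambda_1^2,\lambda_2^2)$. Write the times $0=n_0<n_1<\cdots<n_m$ as $n_i=2n_i'+\epsilon_i$ with $\epsilon_i\in\{0,1\}$. The conditions become $\vp\in\sS$ and $\vp g^{n_i'}\in\sT M^{-\epsilon_i}$ for $i\ge1$. Enumerate the $\epsilon_i$ and the possible equalities $n_i'=n_{i+1}'$, which require $(\epsilon_i,\epsilon_{i+1})=(0,1)$. For each equality, intersect the two sets concerned. This leaves finitely many chain problems, and Lemmas~\ref{lem:chain} and~\ref{lem:real} decide them.
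\end{proof}

\appendix[The Remaining Jordan Blocks]
\begin{proof}[Proof of Proposition~\ref{prop:jordan}]
Use the coordinates~\eqref{eq:normal}, with $v$ replaced by $1/v$ if $|\rho|<1$. The map is then $(s,v)\mapsto(s+1,rv)$. Take the source $s=0$, $v>0$. Compute $k_0\ge1$ such that $\xi(r-1)r^{k_0}>2$ and $\xi r^k>k+1$ for all $k\ge k_0$. The exponents $k<k_0$ can be checked directly. Take the target
\[
 \{v=1\}\ \cup\ \{v\ge r^{k_0},\ \xi v-s\in I\}.
\]
An orbit meets the first set at most once. It also meets the second at most once, because $\xi v-s$ grows by more than $1$ at each step once $v\ge r^{k_0}$.

So there are two visits exactly when $v=1$ at some time $n\ge1$ and $\xi r^k-(n+k)\in I$ for some $k\ge k_0$. The initial value of $v$ is free, so any $n\ge1$ can occur. Since $\lfloor\xi r^k\rfloor-k\ge1$, two visits are possible exactly when the fractional part of $\xi r^k$ lies in $I$ for some $k\ge k_0$.
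\end{proof}

\end{document}
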